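\documentclass[11pt]{article}
\usepackage[a4paper, top=1.25in, bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\overline{B}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE Stability of DTM-filtrations by a Homothety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\paragraph{Abstract.}
Anai, Chazal, Glisse, Ike, Inakoshi, Tinarrage and Umeda proved that the persistent homology of DTM-filtrations is stable in the Wasserstein metric, up to a bias term. We give a short proof of their theorem, which treats all scales and all exponents $p\in[1,+\infty]$ at once. The interleaving is induced by homotheties of ratio $2^{1/p-1}$, and the only geometry needed is that one of two supplementary angles is not acute. The proof also lowers the bias term, and the resulting bound is tight.

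\vspace{.2cm}
\tableofcontents

\section{Introduction}

A few outliers are enough to ruin the persistent homology of a union of growing balls. The distance to measure (DTM) of \cite{CCM} is a substitute for the distance function that tolerates them. Its sublevel sets are costly to compute, which led \cite{GMM} and \cite{BCOS} to approximate them with one ball per data point. The DTM-filtrations of Anai et al.\ \cite{Anai} generalize the construction of \cite{BCOS}: the ball around a point appears when the scale reaches the value of the DTM there, and then grows according to an exponent $p\in[1,+\infty]$. The main theorem of \cite{Anai} bounds the interleaving distance between the persistence modules of two such filtrations by Wasserstein distances and bias terms, with no Hausdorff distance.

The difficulty lies in the case $p>1$, where the bound fails for interleavings by inclusions. The proof in \cite{Anai} distinguishes two regimes. At small scales $t$ it uses an inclusion that multiplies $t$ by $2^{1-1/p}$. At large scales it shows that the structure maps are trivial, by factoring them through a star-shaped set. This step needs a lemma on trapezoids and a three-variable inequality, which is established by calculus, separately for $p\le 2$ and $p\ge 2$ \cite[Subsection~4.5 and Appendix~B]{Anai}. The two regimes are then glued in homology. An analogous theorem for median-of-means weights, also obtained by gluing two regimes, appears in \cite{VSFK}. We know of no earlier proof along different lines.

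\paragraph{Contributions.}
Our observation is that the factor $2^{1-1/p}$ can be cancelled by shrinking the space by the same factor.
\begin{itemize}
\item We prove the main theorem of \cite{Anai} in full (Corollary~\ref{cor:main}) from one elementary lemma on homotheties (Lemma~\ref{lem:homothety}). The interleaving maps do not depend on $t$, so the large-scale analysis, its auxiliary inequalities and the gluing are all removed. No result of \cite{Anai} is assumed. We quote only the homotopy invariance of homology and the stability of the DTM as a function, both of which the original proof uses too.
\item The same argument gives a better bound (Theorem~\ref{thm:main}). The sum of the two bias terms becomes their maximum, and the coefficient $1-1/p$ in them becomes $1-2^{1/p-1}$. This matches a lower bound found in \cite{Anai}.
\end{itemize}

\paragraph{Borrowed ideas.}
From \cite{Anai} we keep the reduction to the weights of two auxiliary measures, and the comparison of a ball with the one centered at a nearest point of the support, which is where the factor $2^{1-1/p}$ arises. The star-shapedness argument of \cite{Anai} also moves points toward a center and covers a segment with two balls. Checking the interleaving identities up to homotopy is a standard technique; see \cite{CdSO} for its simplicial form.

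\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the vocabulary. Section~\ref{sec:cech} contains the argument, for any weight that dominates a distance function. Section~\ref{sec:dtm} applies it to the DTM and shows that the bound is tight.

\section{Filtrations and interleaving distance}\label{sec:prelim}

We work in $E=\R^d$, with Euclidean norm $\|\cdot\|$ and closed balls $\B(x,r)$. For a nonempty compact set $\Gamma\subseteq E$, we write $\rad(\Gamma)$ for the radius of the smallest closed ball containing it.

\paragraph{Filtrations of sets.}
By a \emph{filtration} we mean a family $V=(V^t)_{t\ge0}$ of subsets of $E$ that grows with $t$. Filtrations $V$ and $W$ are \emph{$\epsilon$-interleaved} when $V^t\subseteq W^{t+\epsilon}$ and $W^t\subseteq V^{t+\epsilon}$ for all $t$.

\paragraph{Persistence modules.}
Fix a field of coefficients and a degree $n$. The \emph{persistence module} $\V$ of $V$ consists of the singular homology groups $\V^t=H_n(V^t)$ and the \emph{structure maps} $\V^t\to\V^{t'}$, $t\le t'$, induced by inclusion. Modules $\V$ and $\W$ are \emph{$\epsilon$-interleaved} when there are linear maps $\V^t\to\W^{t+\epsilon}$ and $\W^t\to\V^{t+\epsilon}$ that commute with the structure maps, and whose composites $\V^t\to\V^{t+2\epsilon}$ and $\W^t\to\W^{t+2\epsilon}$ are structure maps.

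For filtrations as for modules, $d_i$ denotes the infimum of the $\epsilon$ for which an interleaving exists. Interleavings compose, so $d_i$ satisfies the triangle inequality. An interleaving of filtrations induces one of modules. We shall also use that homotopic maps agree in homology.

\section{Weighted \texorpdfstring{\v{C}ech}{Cech} filtrations}\label{sec:cech}

\subsection{Definition}

Fix $p\in[1,+\infty]$, with the convention $1/\infty=0$, and put
\[ \lambda=2^{\frac1p-1}\in[\tfrac12,1]. \]
For $a,b\ge0$, let $N(a,b)$ be the $\ell^p$-norm of $(a,b)$. It is non-decreasing and $1$-Lipschitz in each variable, it lies between $\max\{a,b\}$ and $a+b$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\lambda(a+b)\le N(a,b).
\end{equation}

\begin{definition}[\cite{Anai}]
For $X\subseteq E$ and $f\colon E\to\R^+$, the \emph{weighted \v{C}ech filtration} $V[X,f]$ is given by
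\[
V^t[X,f]=\bigcup_{x\in X}\B_f(x,t),\qquad
\B_f(x,t)=\big\{y\in E : N(\|y-x\|,f(x))\le t\big\}.
\]
Its persistence module is written $\V[X,f]$.
\end{definition}

Thus $\B_f(x,t)$ is empty for $t<f(x)$. For $t\ge f(x)$ it is the ball around $x$ of radius $(t^p-f(x)^p)^{1/p}$, or of radius $t$ if $p=\infty$. Since $N$ is $1$-Lipschitz in its second variable,
\begin{equation}\label{eq:weights}
V^t[X,f]\subseteq V^{t+\alpha}[X,g]\qquad\text{whenever }\|f-g\|_\infty\le\alpha .
\end{equation}

\subsection{Stability}

Call a pair $(\Gamma,f)$ \emph{admissible} if $\Gamma\subseteq E$ is nonempty and compact, and $f\colon E\to\R^+$ is bounded on $\Gamma$ and satisfies $f\ge\dist(\cdot,\Gamma)$. Its \emph{bias} is
\[ \beta(\Gamma,f)=\sup_\Gamma f+(1-\lambda)\rad(\Gamma). \]

\begin{proposition}\label{prop:stability}
Let $(\Gamma,f)$ and $(\Omega,g)$ be admissible. For all subsets $X\supseteq\Gamma$ and $Y\supseteq\Omega$ of $E$,
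\[
d_i(\V[X,f],\V[Y,g])\le\|f-g\|_\infty+\max\{\beta(\Gamma,f),\beta(\Omega,g)\}.
\]
If $p=1$, the bound also holds for the filtrations $V[X,f]$ and $V[Y,g]$.
\end{proposition}

We derive it from the next lemma, which is proved in Subsection~\ref{subsec:proof}.

\begin{lemma}\label{lem:homothety}
Let $(\Gamma,f)$ be admissible and $c\ge\beta(\Gamma,f)$. Let $o$ be the center of the smallest ball containing $\Gamma$, and let $h_s(y)=sy+(1-s)o$. Then, for all $t\ge0$,
\begin{itemize}
\item[\textup{(i)}] $h_\lambda(V^t[E,f])\subseteq V^{t+c}[\Gamma,f]$;
\item[\textup{(ii)}] $h_s(V^t[X,f])\subseteq V^{t+c}[X,f]$ whenever $s\in[\lambda,1]$ and $\Gamma\subseteq X\subseteq E$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $c$ be the larger of the two biases, and $\epsilon=\|f-g\|_\infty+c$, which we may assume finite. Let $h_s$ and $k_s$ be the homotheties that the lemma attaches to $\Gamma$ and $\Omega$ respectively. Changing the weight by \eqref{eq:weights} and then applying (i) gives
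\begin{equation}\label{eq:maps}
k_\lambda(V^t[E,f])\subseteq V^{t+\epsilon}[Y,g],\qquad
h_\lambda(V^t[E,g])\subseteq V^{t+\epsilon}[X,f].
\end{equation}
If $p=1$, then $h_\lambda$ and $k_\lambda$ are the identity, so \eqref{eq:maps} already interleaves the filtrations.

For any $p$, the restrictions of $k_\lambda$ and $h_\lambda$ induce maps $\V^t[X,f]\to\V^{t+\epsilon}[Y,g]$ and $\V^t[Y,g]\to\V^{t+\epsilon}[X,f]$. These commute with the structure maps, because $k_\lambda$ and $h_\lambda$ do not depend on $t$. By symmetry, it remains to see that
\[ h_\lambda\circ k_\lambda\colon V^t[X,f]\longrightarrow V^{t+2\epsilon}[X,f] \]
is homotopic to the inclusion. Let $s$ run from $\lambda$ to $1$. By \eqref{eq:weights} and by (ii) for $\Omega\subseteq E$, the map $k_s$ sends $V^t[X,f]$ into $V^{t+\epsilon}[E,g]$. By \eqref{eq:maps}, $h_\lambda\circ k_s$ is therefore a homotopy from $h_\lambda\circ k_\lambda$ to $h_\lambda$ with values in $V^{t+2\epsilon}[X,f]$. By (ii) for $\Gamma\subseteq X$, the family $h_s$ is a homotopy from $h_\lambda$ to the inclusion, with values in the same set.
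\end{proof}

\subsection{Proof of Lemma~\ref{lem:homothety}}\label{subsec:proof}

We compare the homothety centered at $o$ with the one centered at a nearest point of $\Gamma$, as in Figure~\ref{fig:proof}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (g) at (0,0);
\coordinate (y) at (5,0);
\coordinate (x) at (2.4,1.4);
\coordinate (o) at (0.8,-1.6);
\coordinate (z) at (3.5,0);
\coordinate (h) at (3.74,-0.48);
\draw (g)--(x)--(y)--cycle;
\draw (o)--(y);
\draw[dashed] (x)--(z);
\draw[very thick] (g)--(o);
\draw[very thick] (z)--(h);
\foreach \q in {g,y,x,o,z,h} \fill (\q) circle (1.5pt);
\node[left] at (g) {$\gamma$};
\node[right] at (y) {$y$};
\node[above] at (x) {$x$};
\node[below] at (o) {$o$};
\node[above right] at (z) {$z$};
\node[below right] at (h) {$h_s(y)$};
\end{tikzpicture}
\caption{The thick segments are in ratio $1-s$. The dashed one makes a non-acute angle with $[z,\gamma]$ or with $[z,y]$.}
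\label{fig:proof}
\end{figure}

\begin{proof}
Let $x\in E$, $y\in\B_f(x,t)$ and $s\in[\lambda,1]$. Choose $\gamma\in\Gamma$ nearest to $x$, so that $\|x-\gamma\|\le f(x)\le t$. The point $z=sy+(1-s)\gamma$ satisfies
\[ \|h_s(y)-z\|=(1-s)\|o-\gamma\|\le(1-\lambda)\rad(\Gamma)\le c-f(\gamma). \]
This has two consequences:
\begin{itemize}
\item[(a)] if $\|z-\gamma\|\le t$, then $\|h_s(y)-\gamma\|+f(\gamma)\le t+c$, so $h_s(y)\in\B_f(\gamma,t+c)$;
\item[(b)] if $\|z-x\|\le\|y-x\|$, then $\|h_s(y)-x\|\le\|y-x\|+c$, so $h_s(y)\in\B_f(x,t+c)$.
\end{itemize}
For $s=\lambda$, inequality \eqref{eq:holder} gives
\[ \|z-\gamma\|=\lambda\|y-\gamma\|\le\lambda\big(\|y-x\|+f(x)\big)\le t. \]
Hence (a) applies, which proves (i).

For any $s$, the point $z$ lies on the segment $[\gamma,y]$, so $\langle x-z,\gamma-z\rangle\le0$ or $\langle x-z,y-z\rangle\le0$. The side opposite a non-acute angle of a triangle is a longest side. In the first case we get $\|z-\gamma\|\le\|x-\gamma\|\le t$, and (a) applies. In the second we get $\|z-x\|\le\|y-x\|$, and (b) applies. Taking $x\in X$ proves (ii), since $\gamma\in X$ as well.
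\end{proof}

\section{DTM-filtrations}\label{sec:dtm}

\subsection{The distance to measure}

Fix $m\in(0,1)$. All measures are Borel probability measures on $E$, and $W_2$ is the quadratic Wasserstein distance, which may be infinite. The DTM of $\mu$ is the function $d_\mu\colon E\to\R^+$ defined by
\[
d_\mu(x)^2=\frac1m\int_0^m\delta_{\mu,u}(x)^2\,du,\qquad
\delta_{\mu,u}(x)=\inf\{r\ge0:\mu(\B(x,r))>u\}.
\]
Suppose that $\mu$ has compact support $\Gamma$. For $0\le u\le m$, the number $\delta_{\mu,u}(x)$ lies between the smallest and the largest distance from $x$ to a point of $\Gamma$, and so does $d_\mu(x)$. Hence $(\Gamma,d_\mu)$ is admissible. We abbreviate its bias as
\[ \beta(\mu)=\sup_\Gamma d_\mu+\big(1-2^{\frac1p-1}\big)\rad(\Gamma). \]
We need one other fact about the DTM.

\begin{proposition}[{\cite[Theorem 3.5]{CCM}}]\label{prop:dtm}
Any two measures $\mu,\nu$ satisfy $\|d_\mu-d_\nu\|_\infty\le m^{-\frac12}W_2(\mu,\nu)$.
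\end{proposition}

For a finite set $X$ with uniform measure $\mu_X$, the \emph{DTM-filtration} of $X$ is $W[X]=V[X,d_{\mu_X}]$, and its module is $\W[X]$. A finite set written in place of a measure stands for its uniform measure.

\subsection{Stability for every \texorpdfstring{$p$}{p}}

\begin{theorem}\label{thm:main}
Let $p\in[1,+\infty]$. Let $\mu,\nu,\mu',\nu'$ be measures with respective supports $X,Y,\Gamma,\Omega$, where $\Gamma\subseteq X$ and $\Omega\subseteq Y$ are compact. Set
\[ \Delta=m^{-\frac12}\big(W_2(\mu,\mu')+W_2(\mu',\nu')+W_2(\nu',\nu)\big). \]
Then
\[ d_i(\V[X,d_\mu],\V[Y,d_\nu])\le\Delta+\max\{\beta(\mu'),\beta(\nu')\}. \]
If $p=1$, the bound also holds for the filtrations $V[X,d_\mu]$ and $V[Y,d_\nu]$.
\end{theorem}

\begin{proof}
Apply the triangle inequality along
\[ \V[X,d_\mu],\quad \V[X,d_{\mu'}],\quad \V[Y,d_{\nu'}],\quad \V[Y,d_\nu], \]
or along the corresponding filtrations if $p=1$. Using \eqref{eq:weights} for the outer steps and Proposition~\ref{prop:stability} for the middle one, we obtain the bound
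\[
\|d_\mu-d_{\mu'}\|_\infty+\|d_{\mu'}-d_{\nu'}\|_\infty+\|d_{\nu'}-d_\nu\|_\infty+\max\{\beta(\mu'),\beta(\nu')\}.
\]
By Proposition~\ref{prop:dtm}, the three norms add up to at most $\Delta$.
\end{proof}

The bias term used in \cite{Anai}, for a measure $\mu$ with compact support $\Gamma$, is
\[
c(\mu,m,p)=\sup_\Gamma d_\mu+\Big(1-\frac1p\Big)t_\mu(\Gamma),\qquad
t_\mu(\Gamma)=\inf\Big\{t\ge 0:\bigcap_{\gamma\in\Gamma}\B_{d_\mu}(\gamma,t)\ne\emptyset\Big\}.
\]
The two stability theorems of that paper, for $p=1$ and for $p>1$, now follow.

\begin{corollary}[{\cite[theorems of Subsections 4.3 and 4.4]{Anai}}]\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main},
\[ d_i(\V[X,d_\mu],\V[Y,d_\nu])\le\Delta+c(\mu',m,p)+c(\nu',m,p). \]
For nonempty finite sets $\Gamma\subseteq X$ and $\Omega\subseteq Y$ with their uniform measures, this reads
\begin{align*}
d_i(\W[X],\W[Y])\le{}& m^{-\frac12}\big(W_2(X,\Gamma)+W_2(\Gamma,\Omega)+W_2(\Omega,Y)\big)\\
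&+c(\Gamma,m,p)+c(\Omega,m,p).
\end{align*}
If $p=1$, both bounds also hold for the filtrations.
\end{corollary}

\begin{proof}
A point common to the balls $\B_{d_{\mu'}}(\gamma,t)$, $\gamma\in\Gamma$, is within $t$ of every point of $\Gamma$, so $\rad(\Gamma)\le t_{\mu'}(\Gamma)$. Also $1-2^{-u}\le u\ln 2\le u$ for $u=1-1/p$. Hence $\beta(\mu')\le c(\mu',m,p)$, and likewise for $\nu'$.
\end{proof}

The last assertion of each theorem in \cite{Anai} is the case $Y=\Omega$, in which $W_2(\Omega,Y)$ vanishes. For $p>1$ its left-hand side is printed as $d_i(\W[X],\W[\Gamma])$ rather than $d_i(\W[X],\W[\Omega])$. That reading holds too: Theorem~\ref{thm:main} with $\nu=\nu'=\mu'=\mu_\Gamma$ bounds this distance by $m^{-1/2}W_2(X,\Gamma)+\beta(\mu_\Gamma)$.

\subsection{Tightness}

The next statement is not needed for the proof. Its point configuration comes from \cite[Subsection~4.5]{Anai}, where it gave a lower bound that did not meet the upper bound.

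\begin{proposition}
For every $p\in(1,+\infty]$ and $m\in(0,\frac12]$, Theorem~\ref{thm:main} becomes false if the coefficient $1-2^{1/p-1}$ in $\beta$ is replaced by a smaller number.
\end{proposition}

\begin{proof}
Take $E=\R$, $\Gamma=\{\pm1\}$, $X=\{\pm1,\pm\frac12\}$, and homology in degree $0$. As $m\le\frac12$, the function $f=d_{\mu_\Gamma}$ equals $\dist(\cdot,\Gamma)$. Thus $\sup_\Gamma f=0$, while $\rad(\Gamma)=1$. Since $N(\frac12,\frac12)=\lambda$, the balls $\B_f(\pm\frac12,\lambda)$ cover $[-1,1]$, and $V^\lambda[X,f]$ is connected.

Let $0\le\epsilon<1-\lambda$, and note that $\epsilon<\lambda$. The structure map $\V^{\lambda-\epsilon}[\Gamma,f]\to\V^{\lambda+\epsilon}[\Gamma,f]$ has rank $2$, so it cannot factor through $\V^\lambda[X,f]$. Therefore $d_i(\V[X,f],\V[\Gamma,f])\ge1-\lambda$.

Now let $\nu=\nu'=\mu'=\mu_\Gamma$ and $\mu=(1-\eta)\mu_\Gamma+\eta\mu_X$ with $0<\eta<1$. The support of $\mu$ is $X$, and $\Delta\le\sqrt{\eta/m}$. By \eqref{eq:weights} and Proposition~\ref{prop:dtm},
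\[ d_i(\V[X,d_\mu],\V[\Gamma,d_\nu])\ge1-\lambda-\Delta. \]
With a coefficient $\kappa$, the theorem would bound this distance by $\Delta+\kappa$. Letting $\eta\to0$ forces $\kappa\ge1-\lambda$.
\end{proof}

\section{Conclusion}

The stability of DTM-filtrations for $p>1$ can be proved in the same way as for $p=1$, once inclusions are replaced by homotheties of ratio $2^{1/p-1}$. The term $(1-2^{1/p-1})\rad(\Gamma)$ then has a plain meaning. It bounds the error made by contracting toward one common center, which is a continuous map, instead of contracting each ball toward its own nearest point of $\Gamma$. Proposition~\ref{prop:stability} asks only that the weights dominate distance functions and be bounded on the corresponding compact sets, so it applies to other weights with these properties. Like the original theorem, it concerns \v{C}ech filtrations, and we make no claim about their Rips counterparts.

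\end{document}
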